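\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{THM}{Theorem}[section]
\newtheorem{prop}[THM]{Proposition}
\newtheorem{lemma}[THM]{Lemma}
\newtheorem{cor}[THM]{Corollary}
\newtheorem{remark}[THM]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\lem}{sl}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Completely reducible fibers in a pencil of entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the fibers of a meromorphic function on $\C^n$ that are unions of hyperplanes. Unless all fibers are of this kind there are at most six, and six occur only for a quotient of two lemniscatic sines. A function with five, four or three such fibers depends on at most two, three or four variables respectively. No growth condition is assumed and all the bounds are attained. We also prove a defect relation for the hyperplanes contained in fibers. Its best constant is $6$ in general and $4$ for rational functions.
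\end{abstract}

\maketitle

\section{Introduction}

This paper is about the fibers of a pencil that are unions of hyperplanes. Consider a pencil of degree $d>1$ on $\PP^n$ with irreducible generic fiber. Pereira and Yuzvinsky \cite{PY} showed that the number $k$ of such fibers is at most $5$, that the pencil comes from $\PP^2$ if $k\ge4$, and that it comes from $\PP^4$ if $k\ge3$. Stipins \cite{St}, for nets, and Yuzvinsky \cite{Yu}, in general, lowered the first bound to $4$. None of these bounds involves $d$, so one may ask whether the pencil needs to be algebraic at all.

Our main result (Theorem \ref{T:main}) gives the exact bounds for pencils of arbitrary entire functions on $\C^n$. The inequalities $k\le4$ and $k\le5$ both fail in this generality. The correct one is $k\le6$, and a single pencil attains it. For homogeneous polynomials the theorem returns the bounds quoted above, with $\PP^3$ in place of $\PP^4$.

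We also weaken the requirement that a fiber consist entirely of hyperplanes. Theorem \ref{T:defect} bounds the sum, over all fibers, of the proportions that the hyperplanes occupy. In the algebraic case it says that the fibers of a pencil as above have at most $4d$ linear factors altogether.

We know of no earlier results of this type for transcendental pencils. The number six does appear in a related algebraic problem, that of counting the fibers with components of bounded degree in plane pencils of large degree with simple base points \cite{CL,Su}.

The proof has three ingredients. To bound the number of variables we localize at a base point, put the linear forms in isotropic position and estimate a Hilbert--Schmidt norm. This method comes from \cite{Fo,DSW}; see \cite{BP} for related inequalities on arrangements. To prove $k\le6$ we follow the idea of \cite{Pe,PY} that invariant hyperplanes lie in an inflection divisor, with Nevanlinna theory replacing the count of degrees. The most delicate part is the case $k=6$. There the first variation of the pencil along each line satisfies an equation $u''=\alpha u^3$. A Schwarz lemma argument shows that $\alpha$ grows slowly compared with $u$, however fast the pencil grows. This lets us use the Painlev\'e test in the manner of \cite{HW}.

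We do not classify the pencils with $k\le5$. Section \ref{S:ex} contains examples showing that every bound is attained, and some questions.

\section{Main result and reduction}

\subsection{Completely reducible fibers}
Let $F$ and $G$ be linearly independent entire functions on $\C^n$ whose zero sets have no common component. They generate a \emph{pencil} $\mathcal P$, which is the same thing as the nonconstant meromorphic function $f=F/G$ up to a M\"obius transformation. The \emph{fiber} over $a\in\PP^1$ is the divisor of $F_a=F-aG$, where $F_\infty=G$. The \emph{base points} are the common zeros of $F$ and $G$.

A fiber is \emph{completely reducible} if all its irreducible components are affine hyperplanes. It may be empty, have multiple components, or have infinitely many components. We call $\mathcal P$ \emph{elementary} if $f=g(\ell_1)$ with $g$ meromorphic on $\C$, or $f=g(\ell_1/\ell_2)$ with $g$ rational, where $\ell_1,\ell_2$ are affine functions. Every fiber of an elementary pencil is completely reducible.

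The \emph{lemniscatic sine} is the solution of
\[
\lem''=-2\lem^3,\qquad \lem(0)=0,\qquad \lem'(0)=1 .
\]
It is an elliptic function of order two with simple zeros and poles. It satisfies $(\lem')^2=1-\lem^4$ and $\lem(ix)=i\lem(x)$. Its derivative takes both values $\pm1$ on the set of its zeros.

\begin{THM}\label{T:main}
Let $\mathcal P$ be a pencil of entire functions on $\C^n$ with exactly $k\le\infty$ completely reducible fibers.
\begin{enumerate}
\item If $k>6$ then $\mathcal P$ is elementary.
\item If $k=6$ then $\mathcal P$ is defined by $\lem(\ell_2)/\lem(\ell_1)$, where $\ell_1,\ell_2$ are affine functions with independent linear parts.
\item If $k>4$, $k>3$ or $k>2$ then $\mathcal P$ is the linear pull-back of a pencil on $\C^2$, $\C^3$ or $\C^4$ respectively.
\end{enumerate}
\end{THM}

A pencil on $\PP^n$ is a pencil of homogeneous polynomials on $\C^{n+1}$. For such a pencil, (3) says that it is pulled back from $\PP^1$, $\PP^2$ or $\PP^3$ respectively.

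Let $T(r)$ be the Nevanlinna characteristic of $f$, and let $N^*(r,a)$ be the counting function of the non-linear components of the fiber over $a$ (see Section \ref{S:nev}). Put
\[
\lambda(a)=\liminf_{r\to\infty}\left(1-\frac{N^*(r,a)}{T(r)}\right).
\]
Thus $\lambda(a)=1$ for a completely reducible fiber. If $f$ is rational of degree $d$, then $d\,\lambda(a)$ is the number of linear factors, with multiplicities, of the corresponding form of degree $d$.

\begin{THM}\label{T:defect}
If $\mathcal P$ is not elementary then $\sum_{a\in\PP^1}\lambda(a)\le6$. If moreover $f$ is rational then $\sum_{a\in\PP^1}\lambda(a)\le4$.
\end{THM}

Part (1) of Theorem \ref{T:main} is a consequence of Theorem \ref{T:defect}. We prove part (3) first, then Theorem \ref{T:defect}, and finally part (2).

\subsection{Reduction}
Here we reduce part (3) to homogeneous polynomials. The following lemma is the analytic form of the multinet property of \cite{FY,PY}.

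\begin{lemma}\label{L:cone}
Let $F_1,\dots,F_k$, $k\ge3$, define distinct completely reducible fibers, and let the origin be a base point. Let $P_i$ be the product, with multiplicities, of the linear forms defining the components of $F_i=0$ through the origin. Then the $P_i$ are pairwise coprime, have the same positive degree, and lie in one pencil.
\end{lemma}

\begin{proof}
Near the origin $F_i$ is $P_i$ times a unit. So the $P_i$ are pairwise coprime and of positive degree. Any three of the $F_i$ satisfy a linear relation with nonzero coefficients. Its lowest order part is a relation with nonzero coefficients among those of the three $P_i$ that have least degree. One or two of the $P_i$ cannot satisfy such a relation, so it involves all three.
\end{proof}

\begin{prop}\label{P:red}
Choose finitely many completely reducible fibers of $\mathcal P$, say $k\ge3$ of them. Let $s$ be the dimension of the span of the linear parts of their hyperplanes. Then $\mathcal P$ is a linear pull-back from $\C^s$. If $s\ge2$, there is a pencil of homogeneous polynomials on $\C^s$ with $k$ completely reducible fibers whose linear factors span $(\C^s)^*$.
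\end{prop}

\begin{proof}
Let $v$ be a vector parallel to all the hyperplanes. On a general line with direction $v$ the function $f$ omits three values, so it is constant there by Picard's theorem. This proves the first assertion, and we may assume $s=n\ge2$.

We claim that two hyperplanes from different fibers meet. Suppose not. If two of the chosen fibers are nonempty, then all the hyperplanes are parallel. Otherwise we may assume that $f=e^g$ with $g$ entire and that the only nonempty chosen fiber lies over $1$. The sets $g=2\pi ij$, $j\in\mathbb Z$, are then pairwise disjoint unions of hyperplanes, and at most one of them is empty. Again all the hyperplanes are parallel. Both cases contradict $s\ge2$.

Complete the two hyperplanes to $s$ hyperplanes with independent linear parts. They meet at a base point, where we apply Lemma \ref{L:cone}.
\end{proof}

\section{Linear factors in an algebraic pencil}

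In this section $F$ and $G$ are coprime forms of degree $d$ on $\C^n$, $n\ge3$. Fix distinct fibers $F_1,\dots,F_q$, not necessarily completely reducible, and list their linear factors with multiplicities. Suppose that $F_i$ contributes $\nu_i$ forms to the list, and put $\nu=\sum\nu_i$.

\subsection{An inequality}
The list is \emph{stable} if every proper nonzero subspace $W\subset(\C^n)^*$ contains fewer than $\nu\dim W/n$ of its forms. This is stability in the sense of invariant theory \cite[Chapter 3]{MFK}. By the Kempf--Ness theorem \cite{KN}, for a stable list there is a Hermitian product on $(\C^n)^*$ such that
\begin{equation}\label{E:iso}
\sum_\ell\pi_\ell=\frac\nu n\,\mathrm{Id},
\end{equation}
where $\pi_\ell$ is the orthogonal projection onto $\C\ell$.

\begin{prop}\label{P:ineq}
If the list is stable then $(n-2)(\nu-d)\le nd$.
\end{prop}

\begin{proof}
Let $E_i$ be the sum of the $\pi_\ell$ over the linear factors of $F_i$, and put $Q=\sum_{i\ne j}\nu_i\nu_j$. Since $\tr E_i^2\ge\nu_i^2/n$, equation \eqref{E:iso} gives
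\begin{equation}\label{E:up}
\sum_{i\ne j}\tr E_iE_j=\frac{\nu^2}n-\sum_i\tr E_i^2\le\frac Qn .
\end{equation}

Let $W$ be a two-dimensional space spanned by linear factors of two different fibers, and let $X\subset\C^n$ be its zero set. Suppose that $\mu_i$ factors of $F_i$ lie in $W$. The sum of their projections acts on $W$ as $\frac{\mu_i}2\mathrm{Id}+H_i$, where $H_i$ is traceless and has Hilbert--Schmidt norm $\|H_i\|\le\mu_i/\sqrt2$.

If $\ell\in W$ divides $F_i$, then all fibers other than $F_i$ restrict to proportional nonzero forms on $\ell=0$. Let $e(\ell,W)$ be their order of vanishing along $X$, and let $e_W$ be the sum of the $e(\ell,W)$ over the forms of the list in $W$. For each $\ell$ we have $\sum_We(\ell,W)\le d$, so $\sum_We_W\le\nu d$. We claim that
\begin{equation}\label{E:loc}
\sum_{i\ne j}\tr H_iH_j\ge-\frac{e_W}2 .
\end{equation}

Let $m$ be the least multiplicity of a fiber along $X$. If all $\mu_i\le m$, then $e_W\ge m\sum\mu_i\ge\sum\mu_i^2$. The left side of \eqref{E:loc} equals $\|\sum H_i\|^2-\sum\|H_i\|^2$, and the claim follows.

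Now suppose that $\mu_1>m$. Then all fibers other than $F_1$ have the same tangent cone along $X$, of degree $m$. Hence $M=\sum_{j>1}\mu_j\le m$. For the factors $\ell\in W$ of these fibers we have $e(\ell,W)\ge\mu_1$, and therefore $e_W\ge\mu_1m+\mu_1M\ge2\mu_1M$. Put $\tau=\|\sum_{j>1}H_j\|$, so that $\tau\le M/\sqrt2<\mu_1/\sqrt2$. The left side of \eqref{E:loc} is at least
\[
\tau^2-\sqrt2\,\mu_1\tau-M^2/2\ge-\mu_1M .
\]
This proves the claim.

Every pair of forms from different fibers lies in exactly one $W$. Summing over $W$ we get
\[
\sum_{i\ne j}\tr E_iE_j\ge\frac Q2-\frac{\nu d}2 .
\]
With \eqref{E:up} this gives $(n-2)Q\le n\nu d$. Finally, $Q\ge\nu(\nu-d)$ because $\nu_i\le d$.
\end{proof}

\subsection{The number of variables}
By Proposition \ref{P:red}, the next statement implies part (3) of Theorem \ref{T:main}.

\begin{prop}
If $F_1,\dots,F_k$, $k\ge3$, are completely reducible and their linear factors span $(\C^n)^*$, then $(k-2)(n-2)\le2$.
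\end{prop}

\begin{proof}
Here $\nu=kd$, so by Proposition \ref{P:ineq} it is enough to check stability. Call a subspace $W$ \emph{mixed} if it contains factors of two different $F_i$. Let $P_i^W$ be the product of the factors of $F_i$ lying in a mixed $W$. By Lemma \ref{L:cone}, applied at a general point of the zero set of $W$, the $P_i^W$ have a common degree $d(W)$ and lie in a pencil.

Let $\ell\notin W$ be a factor of, say, $F_1$, and put $W'=W+\C\ell$. On $\ell=0$ the forms $P_2^{W'}$ and $P_3^{W'}$ become proportional, while their divisors $P_2^W$ and $P_3^W$ remain coprime. Hence $d(W')\ge2d(W)$. Adding forms one at a time we obtain $d(W)\le2^{j-n}d$, where $j=\dim W$.

For $2\le j<n$ we have $2^{j-n}<j/n$. So a proper mixed $W$ contains $kd(W)<\nu j/n$ forms. If $W$ contains factors of exactly one $F_i$, it lies in a mixed subspace of dimension $j+1$. It then contains at most $2^{j+1-n}d\le(j+1)d/n<\nu j/n$ forms.
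\end{proof}

\subsection{Proof of Theorem \ref{T:defect} for rational functions}
Homogenize $F$ and $G$. They are not polynomials in two linear forms, so by Theorem \ref{T:main}(3) some fiber is not completely reducible. This remains true on a general three-dimensional subspace. Hence we may assume that $F$ and $G$ are ternary forms and that
\[
D_v=F\,\partial_vG-G\,\partial_vF\ne0\quad\text{for all }v\ne0 .
\]
We must show that $\nu\le4d$ for every finite set of fibers.

Suppose $\nu>4d$. A one-dimensional subspace contains at most $d<\nu/3$ forms of the list. If $\ell^m$ divides a fiber and $\ell(v)=0$, then $\ell^m$ divides $D_v$. So a two-dimensional subspace contains at most $2d-1<2\nu/3$ forms. The list is therefore stable, and Proposition \ref{P:ineq} gives $\nu\le4d$, a contradiction. \qed

\section{The inflection divisor and the defect relation}\label{S:nev}

\subsection{The inflection divisor}
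Let $x,y$ be the first two of a system of linear coordinates on $\C^n$. For a $1$-form $\eta=p\,dx+q\,dy+\cdots$ put
\[
B(\eta)=q\,X(p)-p\,X(q),\qquad\text{where } X=q\,\partial_x-p\,\partial_y .
\]
For all functions $h$ and $g$ we have
\begin{equation}\label{E:B}
B(h\eta)=h^3B(\eta),\qquad B(dg)=g_y^2g_{xx}-2g_xg_yg_{xy}+g_x^2g_{yy}.
\end{equation}
Let $\omega=G\,dF-F\,dG$. Up to a constant factor, $\omega$ and the entire function $B(\omega)$ do not depend on the generators of $\mathcal P$.

\begin{lemma}\label{L:van}
Along a hyperplane of multiplicity $e$ in a fiber, $B(\omega)$ vanishes to order at least $3e-2$.
\end{lemma}

\begin{proof}
Let the hyperplane be $\ell=0$. Then $\omega=\ell^{e-1}\eta$, where $\eta\equiv h\,d\ell$ modulo $\ell$ for some entire $h$. On the hyperplane, the field $X$ of $\eta$ is tangent to it, and $(p,q)$ is $h$ times a constant vector. So $B(\eta)$ vanishes there, and we apply \eqref{E:B}.
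\end{proof}

\begin{lemma}\label{L:nonzero}
If $\mathcal P$ is not elementary then $B(\omega)\not\equiv0$ in suitable coordinates.
\end{lemma}

\begin{proof}
Otherwise, by \eqref{E:B}, the Hessian of $f$ vanishes on all vectors tangent to the level sets at points where $df\ne0$. Then every reduced fiber is completely reducible. All but countably many fibers are reduced, since $\omega$ vanishes on every multiple component. By Theorem \ref{T:main}(3) we may assume $n=2$.

If there is no base point, the lines in the fibers are parallel and $f=g(\ell_1)$. If the origin is a base point, infinitely many lines through it lie in fibers. Hence $\omega(x\partial_x+y\partial_y)\equiv0$, and $f$ is a rational function of $y/x$.
\end{proof}

\subsection{Value distribution}
We recall the facts we need from \cite{NW}. Write $\langle\,\cdot\,\rangle_r$ for the mean over the sphere of radius $r\ge1$. For an entire function $h\not\equiv0$, the counting function
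\[
N(r,h)=\langle\log|h|\rangle_r-\langle\log|h|\rangle_1
\]
is nonnegative and depends only on the divisor of $h$, additively. Put $\Phi=\max(|F|,|G|)$ and
\[
T(r)=\langle\log\Phi\rangle_r,\qquad m(r,a)=\langle\log(\Phi/|F_a|)\rangle_r .
\]
Then $m(r,a)$ is bounded below and $T(r)=m(r,a)+N(r,F_a)+O(1)$.

From now on $f$ is transcendental, so that $\log r=o(T(r))$. We write $S(r)$ for any quantity that is $O(\log T(r)+\log r)$ outside a set of finite measure. The lemma on the logarithmic derivative \cite{Vi,NW} says that $\langle\log^+|\partial^Ig/g|\rangle_r=S(r)$ for every M\"obius transform $g$ of $f$ and every multi-index $I$.

\begin{prop}\label{P:smt}
Suppose $B(\omega)\not\equiv0$, and let $a_1,\dots,a_q$ be distinct. There is a function $L\ge1$ with $\langle\log L\rangle_r=S(r)$ such that
\begin{equation}\label{E:point}
|B(\omega)|\le L\,\Phi^6\prod_i\bigl(|F_{a_i}|/\Phi\bigr)^3 .
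\end{equation}
Moreover
\begin{equation}\label{E:smt}
\sum_i\bigl(T(r)-N^*(r,a_i)\bigr)+2\sum_i m(r,a_i)\le6T(r)+S(r).
\end{equation}
\end{prop}

\begin{proof}
Take $b$ different from all the $a_i$, and let $g_i=F_{a_i}/F_b$. By \eqref{E:B}, the function $L_i=B(dg_i)/g_i^3$ is a polynomial in the quotients $\partial^Ig_i/g_i$. It is also a nonzero constant times $B(\omega)/(F_{a_i}F_b)^3$. Hence
\[
|B(\omega)|\le C\,|L_i|\,\Phi^6\,(|F_{a_i}|/\Phi)^3\quad\text{for each }i .
\]
At any point, all the numbers $|F_{a_i}|/\Phi$ except possibly the smallest exceed a fixed positive constant. This gives \eqref{E:point} with $L=1+C'\sum|L_i|$.

Taking means of logarithms, we get
\[
N(r,B(\omega))+3\sum_i m(r,a_i)\le6T(r)+S(r).
\]
By Lemma \ref{L:van}, $N(r,B(\omega))\ge\sum_i\bigl(N(r,F_{a_i})-N^*(r,a_i)\bigr)$, and \eqref{E:smt} follows.
\end{proof}

Lemma \ref{L:nonzero} and \eqref{E:smt} complete the proof of Theorem \ref{T:defect}, and hence of Theorem \ref{T:main}(1).

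\begin{remark}\rm
Along any component of multiplicity $e\ge2$, the function $B(\omega)$ vanishes to order at least $3e-3\ge e$. So \eqref{E:smt} remains true if $N^*$ counts only the reduced non-linear components. In particular, for transcendental pencils the bound $6$ also covers the fibers made of hyperplanes and non-reduced components that are considered in \cite{PY,Yu}.
\end{remark}

\section{Pencils with six completely reducible fibers}

In this section we prove Theorem \ref{T:main}(2). Let $k=6$. Then $\mathcal P$ is not elementary, $f$ is transcendental by Theorem \ref{T:defect}, and we may assume $n=2$. We call the components of the six fibers \emph{special lines}. They form a locally finite family, and they are not all parallel by Proposition \ref{P:red}. Every base point lies on a special line of each of the six fibers.

\subsection{A differential equation}
Normalize $f$ so that the six values $a_i$ are finite, and put
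\[
P(t)=\prod_i(t-a_i),\qquad A=B(\omega)\Big/\prod_iF_{a_i}.
\]
By Lemmas \ref{L:van} and \ref{L:nonzero}, $A$ is a nonzero entire function. It vanishes to order at least $2e-2$ on a special line of multiplicity $e$. Affine changes of coordinates and M\"obius changes of $f$ multiply $A$ by a nonzero constant. From \eqref{E:point} and \eqref{E:smt} we get
\begin{equation}\label{E:small}
\langle\log^+|A|\rangle_r=S(r),\qquad N(r,F_{a_i})=T(r)+S(r).
\end{equation}
In particular each of the six fibers has infinitely many components.

Let $y=y(x,t)$ be a local solution of $f(x,y)=t$. Then $y_t=1/f_y$ and $y_{xx}=-B(df)/f_y^3$. Since $B(df)=A\,P(f)$, we obtain
\begin{equation}\label{E:pde}
y_{xx}=-A(x,y)\,P(t)\,y_t^3 .
\end{equation}

\begin{lemma}\label{L:inf}
Every special line $\Lambda$ contains infinitely many base points.
\end{lemma}

\begin{proof}
Suppose not. Then the lines of the other five fibers that are not parallel to $\Lambda$ form a finite set $\mathcal B$. It is nonempty by Proposition \ref{P:red}. Each of the five fibers has infinitely many lines parallel to $\Lambda$, so a line of $\mathcal B$ contains infinitely many base points. But every base point lies on at least four lines of $\mathcal B$, a contradiction.
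\end{proof}

Let $\Lambda$ be a special line of multiplicity one. Choose coordinates with $\Lambda=\{y=0\}$, and assume that $f=0$ on $\Lambda$. Expand
\[
f=f_1(x)y+f_2(x)y^2+\cdots,\qquad y(x,t)=u(x)t+v(x)t^2+\cdots .
\]
The functions $u=1/f_1$ and $v=-f_2/f_1^3$ are meromorphic on $\C$, and $u$ is the restriction of $G/(F/y)$ to $\Lambda$. By Lemma \ref{L:cone}, the zeros of $u$ are simple and are exactly the base points on $\Lambda$. The poles of $u$ are the remaining points where $\Lambda$ meets other lines of its own fiber. The order of a pole is the total multiplicity of those lines. By Lemma \ref{L:inf}, $u$ is transcendental. The coefficient of $t$ in \eqref{E:pde} gives
\begin{equation}\label{E:ode}
u''=\alpha u^3,\qquad \alpha(x)=-P'(0)A(x,0).
\end{equation}

\subsection{The coefficient is constant}
For functions of one variable we use the notation $T(r,u)$, $m(r,u)$, $N(r,u)$ of \cite{Ha}, in which $N(r,u)$ counts poles. We write $S(r,u)$ for any quantity that is $o(T(r,u))$ outside a set of finite measure. The estimate \eqref{E:small} does not say that $\alpha$ is small compared with $u$, because $f$ could grow much faster than $u$. The next lemma supplies what is needed.

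\begin{lemma}\label{L:schwarz}
We have $m(r,1/u)=S(r,u)$.
\end{lemma}

\begin{proof}
Let $Z$ be the zero set of $u$, and fix $x_0\notin Z$. For some $c>0$ the disc $\{x_0\}\times\{|y|<c\}$ misses the other five fibers. A line of these fibers therefore has one of the forms
\[
y=b\ \ (|b|\ge c),\qquad x=z,\qquad y=\theta(x-z)\ \ (|\theta|\,|x_0-z|\ge c),
\]
with $z\in Z$. Hence for $x\notin Z$ they all miss the disc $\{x\}\times\{|y|<\varepsilon\}$, where
\[
\varepsilon=c\left(1+\frac{|x-x_0|}{\operatorname{dist}(x,Z)}\right)^{-1}.
\]
On this disc $f$ is a holomorphic map to $\PP^1$ that omits five fixed values and sends the center to $0$. By the Schwarz--Pick lemma $|1/u(x)|=|f_y(x,0)|\le C/\varepsilon$, with $C$ independent of $x$.

It remains to bound the mean of $\log^+(1/\operatorname{dist}(x,Z))$ over $|x|=r$. Put $\delta=1/T(r,u)$. On this circle
\[
\operatorname{dist}(x,Z)^{-1/2}\le\delta^{-1/2}+\sum_{z\in Z,\ |z|\le r+\delta}|x-z|^{-1/2}.
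\]
For $r\ge1$ the terms of the sum have uniformly bounded means. Their number is $O\bigl(r\delta^{-1}T(r+2\delta,u)\bigr)$. By Borel's lemma \cite{Ha}, $T(r+2\delta,u)\le2T(r,u)$ outside a set of finite measure. Concavity of the logarithm now gives $m(r,1/u)=O(\log r+\log T(r,u))$ outside this set.
\end{proof}

\begin{lemma}\label{L:painleve}
Let $u$ be a transcendental meromorphic function on $\C$ such that $m(r,1/u)=S(r,u)$. If $\alpha=u''/u^3$ is entire then it is constant.
\end{lemma}

\begin{proof}
Clearly $\alpha\not\equiv0$. From $\alpha=(u''/u)u^{-2}$ we get $T(r,\alpha)=m(r,\alpha)=S(r,u)$. From $u^2=(u''/u)\alpha^{-1}$ we then get $m(r,u)=S(r,u)$. At a pole of $u$ of order $p$, the function $\alpha$ vanishes to order exactly $2p-2$. So the multiple poles contribute $S(r,u)$ to $N(r,u)$, and the simple poles contribute $T(r,u)+S(r,u)$.

Near a point where $\alpha\ne0$ put
\[
w=(\alpha/2)^{-1/6},\qquad d\xi=w^{-2}dx,\qquad h=-w^3w'' .
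\]
For any function $U$ we have
\begin{equation}\label{E:change}
w^3(wU)''=U_{\xi\xi}-hU .
\end{equation}
Hence $U=u/w$ satisfies $U_{\xi\xi}=2U^3+hU$. At a simple pole, placed at $\xi=0$, this forces $\pm U=\xi^{-1}+b_1\xi+b_2\xi^2+b_3\xi^3+\cdots$. Write $h=\sum h_j\xi^j$. The coefficients of $\xi^{-1}$ and $\xi$ in the equation are
\[
0=6b_1+h_0,\qquad 6b_3=6b_3+6b_1^2+h_0b_1+h_2 .
\]
So $h_2=0$. In other words, the function
\[
R=-w^{-8}h_{\xi\xi}=w^{-6}\bigl(w^2(w^3w'')'\bigr)'
\]
vanishes at every simple pole of $u$. Now $R$ is a polynomial in $\alpha'/\alpha$ and its derivatives, so it is meromorphic on $\C$ with $T(r,R)=S(r,u)$. Comparing with the number of simple poles, we conclude that $R\equiv0$.

At a zero of $\alpha$ of order $j$, the function $R$ would have a pole of order four with leading coefficient $e(e-1)(4e-2)(6e-3)\ne0$, where $e=-j/6$. So $\alpha$ has no zeros, $w$ and $\xi$ are entire, and $h=b\xi+c$ with constants $b,c$.

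By \eqref{E:change}, the functions $1/w$ and $x/w$ locally solve $U_{\xi\xi}=(b\xi+c)U$. All solutions of this equation are entire in $\xi$. Hence $1/w=U_1(\xi(x))$ and $x/w=U_2(\xi(x))$ on all of $\C$, with $U_1,U_2$ entire. It follows that $\xi(x)$ determines $x$. An injective entire function is affine, so $w$ and $\alpha$ are constant.
\end{proof}

\begin{prop}\label{P:const}
The function $A$ is a nonzero constant. All special lines have multiplicity one, and at every base point the forms $P_i$ of Lemma \ref{L:cone} are linear.
\end{prop}

\begin{proof}
On a multiple special line $A$ vanishes. On the other special lines it is constant by \eqref{E:ode} and Lemmas \ref{L:schwarz} and \ref{L:painleve}. The union of the special lines is connected, so $A$ takes a single value $c$ on it. On a line of multiplicity $e$, the function $A-c$ vanishes to order at least $\max(1,2e-2)\ge e$. If $A\not\equiv c$, then $N(r,F_{a_1})\le N(r,A-c)=S(r)$, contradicting \eqref{E:small}. This proves the first two assertions.

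Let the origin be a base point. By Lemma \ref{L:cone}, $f(x,\sigma x)$ extends holomorphically across $x=0$ as a map to $\PP^1$. Its value there is a rational function $\varphi(\sigma)$ of degree $\deg P_i$. We may assume that the critical points and critical values of $\varphi$ are finite. Let $s(t)$ be a local inverse of $\varphi$. The corresponding branch of the fiber over $t$ is $y=s(t)x+O(x^2)$, and \eqref{E:pde} gives
\[
y=s(t)x-\tfrac1{20}A\,P(t)s'(t)^3x^5+O(x^6).
\]
Solving for $t$, we find
\[
f(x,\sigma x)=\varphi(\sigma)+\frac{A\,P(\varphi(\sigma))}{20\,\varphi'(\sigma)^2}\,x^4+O(x^5).
\]
The coefficient of $x^4$ must be holomorphic at a critical point of $\varphi$, so $P(\varphi)$ vanishes there. This would give a multiple special line. Hence $\varphi$ has no critical points, and $\deg\varphi=1$.
\end{proof}

\subsection{End of the proof}
Take any special line $\Lambda=\{y=0\}$, with $f=0$ on it and a base point at the origin. Now $\alpha$ is a nonzero constant, $u(0)=0$ and $u'(0)\ne0$. So $u=b\lem(\beta x)$ for some nonzero constants $b,\beta$. After rescaling $x$ and $y$ we have $u=\lem(x)$.

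Write $-AP(t)=\alpha t+\gamma t^2+\cdots$. The coefficient of $t^2$ in \eqref{E:pde} gives
\[
v''=6\alpha u^2v+\gamma u^3 .
\]
One solution is $\kappa u$, where $\kappa=-\gamma/(5\alpha)$. The function $uu'$ solves the homogeneous equation and has a simple zero at $0$. All fibers pass through the origin, so $v(0)=0$. Therefore $v=\kappa u+c\,uu'$ for some constant $c$. Replacing the coordinate $x$ by $x+cy$ leaves $u$ unchanged and replaces $v$ by $v-c\,uu'$. Thus we may assume that
\[
u=\lem(x),\qquad v=\kappa u .
\]
This determines all the special lines that are not horizontal.

\smallskip
(a) \emph{In the fiber over $0$ they are the vertical lines through the poles of $u$.}

Each pole $z$ is simple, so exactly one further line $x-z=\theta y$ of this fiber passes through $(z,0)$. There $f$ is $y(x-z-\theta y)$ times a unit. If $\theta\ne0$ then $f_2(z)\ne0$, and $v=-f_2/f_1^3$ has a triple pole. This is impossible since $v=\kappa u$.

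\smallskip
(b) \emph{In the fiber over $a_j\ne0$ they are the lines of slope $u'(z)s_j$ through the zeros $z$ of $u$, where $s_j=a_j/(1-\kappa a_j)\in\PP^1$.}

At the base point $(z,0)$ the fiber over $t$ has slope $y_x(z,t)=u'(z)(t+\kappa t^2+\cdots)$. By Proposition \ref{P:const} this is a M\"obius function of $t$, so it equals $u'(z)\,t/(1-\kappa t)$.

\smallskip
Since $\Lambda$ was arbitrary, (a) shows that the lines of each of the six fibers have exactly two directions. For the fiber over $0$ the slopes are $\{0,\infty\}$. By (b), for the fiber over $a_j$ they are $\{\pm s_j\}$ if $s_j$ is finite, and $\{0,\infty\}$ if $s_j=\infty$. Again because $\Lambda$ was arbitrary, any two of the six pairs of directions are equal or harmonic. For finite $s_i,s_j$ this means $s_i^2=\pm s_j^2$, so all the finite $s_j$ have the same fourth power. The five $s_j$ are distinct, so one of them is $\infty$.

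Replace $f$ by $f/(1-\kappa f)$, which moves that fiber to $\infty$. By (a) and (b), each of the six fibers is invariant under $x\mapsto x+\varpi$ for every period $\varpi$ of $\lem$. Nevanlinna's five value theorem \cite{Ha} says that two nonconstant meromorphic functions on $\C$ with the same preimages of five values coincide. Applied on general horizontal lines, it gives $f(x+\varpi,y)=f(x,y)$.

On a general horizontal line, $f\cdot\lem(x)$ is thus elliptic, and by (a) and (b) it has no poles. Hence $f=g(y)/\lem(x)$ for some meromorphic function $g$. Finally, $1/f=x/g(y)+O(x^2)$. So, up to a constant factor, $g$ is the function $u$ attached to the special line $x=0$. Therefore $g(y)=b\lem(\beta y)$ for some nonzero $b,\beta$. This proves Theorem \ref{T:main}(2). \qed

\section{Examples and open questions}\label{S:ex}

Below $\rho=e^{2\pi i/3}$, and $\wp$ and $\sigma$ are the Weierstrass functions of the lattice $\mathbb Z[\rho]$. They satisfy $\wp(\rho x)=\rho\wp(x)$, $\wp'(\rho x)=\wp'(x)$ and $\sigma(\rho x)=\rho\sigma(x)$.

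\subsection{Pencils on $\C^2$}
If $g$ is an elliptic function of order two, the curve $g(y)=g(x)$ is a union of lines of slopes $\pm1$. Hence $\lem(y)/\lem(x)$ has completely reducible fibers over $0,\infty,\pm1,\pm i$. It is not elementary, so $k=6$. Thus the constant $6$ is best possible in both theorems.

In the same way $\wp(y)/\wp(x)$ has completely reducible fibers over $0,\infty,1,\rho,\rho^2$. It has double lines, so $k=5$ by Proposition \ref{P:const}.

\subsection{Pencils on $\C^3$}
The Hesse pencil $(x^3+y^3+z^3)/xyz$ has $k=4$ and is not a pull-back from $\C^2$. It also attains the constant $4$ in Theorem \ref{T:defect}.

There is a transcendental example as well. By the quasi-periodicity of $\sigma$, the function
\[
\Theta=\frac{\sigma(x+y+z)\,\sigma(x+\rho y+\rho^2z)\,\sigma(x+\rho^2y+\rho z)}{\sigma(x)^3\sigma(y)^3\sigma(z)^3}
\]
is elliptic in each variable, and in each variable it lies in the span of $1,\wp,\wp'$. It is invariant under $(x,y,z)\mapsto(x,\rho y,\rho^2z)$ and under multiplication by $\rho$. Hence $\Theta=c\Pi+\Psi$, where $\Pi=\wp(x)\wp(y)\wp(z)$ and $\Psi$ is a polynomial in $\wp'(x),\wp'(y),\wp'(z)$. The three functions $\Theta(x,y,\rho^jz)=c\rho^j\Pi+\Psi$ have different zero sets. So $\Psi/\Pi$ has four completely reducible fibers, over $\infty$ and the points $-c\rho^j$. Its fiber over $-c$ contains three independent planes.

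\subsection{Pencils on $\C^4$}
Write $\wp_i=\wp(x_i)$. The cross-ratio
\[
\frac{(\wp_1-\wp_2)(\wp_3-\wp_4)}{(\wp_1-\wp_3)(\wp_2-\wp_4)}
\]
has completely reducible fibers over $0,1,\infty$, made of translates of the hyperplanes $x_i=\pm x_j$. It is not a pull-back from $\C^3$. The linear relation among these fibers is Weierstrass's three-term identity for $\sigma$. The rational limit of this pencil is the desmic pencil discussed in \cite{PY}.

\subsection{Abelian varieties and tori}
The transcendental examples above are periodic, so they live on abelian varieties. They attain the first three bounds in the following statement.

\begin{cor}
Let $X$ be an abelian variety or an algebraic torus of dimension $n\ge2$. Let $f$ be a rational function on $X$ that is invariant under only finitely many translations. Then the number of fibers of $f$ that are unions of translates of algebraic subgroups of codimension one is at most $6$, $4$, $3$, $2$ for $n=2$, $n=3$, $n=4$, $n\ge5$ respectively.
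\end{cor}

\begin{proof}
The lift of $f$ to $\C^n$ is not a linear pull-back from a smaller space. If it were elementary, we would have $n=2$ and exactly one base point, which is impossible for a periodic function. Now apply Theorem \ref{T:main}.
\end{proof}

\subsection{Questions}
We have not determined the pencils with $k=5$; is every one of them periodic? We also leave open the classification of the transcendental pencils with $k=4$ on $\C^3$ and with $k=3$ on $\C^4$. Finally, we do not know whether a non-elementary pencil with three completely reducible fibers can have infinite order.

\end{document}
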